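\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,d}
\newcommand{\E}{\mathbb E_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the endpoint capacity expansion]{Endpoint capacity at strictly stable minimal boundaries:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
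Park recently determined the behavior, as $p\downarrow1$, of the $p$-capacity and the capacitary potential of a strictly stable outermost minimal boundary in an asymptotically flat manifold of dimension at most seven. We give a short proof of his theorem. One scalar inequality, integrated along the curves that cross a collar of the boundary, yields the expansion of the capacity together with a Hellinger-type estimate for the gradient of the potential. The Gaussian law of the energy and the variance of the logarithmic gradient follow from this estimate, the latter with the improved error $O(\sqrt{p-1})$. The argument needs no auxiliary variational problem on the collar, no dual vector field and no inverse mean curvature flow.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The $p$-capacity of a compact set is the least $p$-energy of a function that equals one on the set and vanishes far away. As $p\downarrow1$ it tends to the perimeter of the strictly outward minimizing hull. This was shown in Euclidean space by Agostiniani--Fogagnolo--Mazzieri \cite{AFM}, and on a large class of manifolds by Fogagnolo--Mazzieri \cite{FM}. In the same limit the rescaled logarithm of the potential approaches the weak inverse mean curvature flow of Huisken--Ilmanen \cite{HI}; see Moser \cite{Moser}, Kotschwar--Ni \cite{KN} and Mari--Rigoli--Setti \cite{MRS}.

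For horizons in three-manifolds of nonnegative scalar curvature, the capacity has been compared with its Schwarzschild value by Bray--Miao \cite{BM} for $p=2$, and by Xiao \cite{Xiao} and Xia--Yin--Zhou \cite{XYZ} for $1<p<3$. At $p=1$ such comparisons degenerate, because the capacity of a horizon tends to its area. Park \cite{Park} computed the next three terms and described the thin layer that carries the energy. His answer involves the solution of a singular equation on the horizon, which had appeared in Smith's work on black hole initial data \cite{Smith09,Smith11}.

Park's proof, the only one we know of, first treats the minimizer of a Dirichlet problem on a collar. Its energy is enclosed between a primal and a dual bound, whose Laplace expansions are matched. A degenerate convexity estimate compares its gradient with an explicit field, and a Bochner argument and a transfer lemma handle logarithmic moments. Each conclusion is then carried over to the global potential, using convergence to the weak inverse mean curvature flow. Here we work with the global potential from the start and bypass these steps.

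\subsection*{Setting and main results}
We keep the hypotheses and notation of \cite{Park}. The Riemannian manifold $(M^n,\mathfrak g)$, $3\le n\le7$, is smooth, complete, connected and orientable. It has a single end, on which
\[
 \mathfrak g_{ij}=\delta_{ij}+O_2(r^{-\tau}),\qquad \tau>(n-2)/2 .
\]
Its boundary $\Sigma$ is compact, connected and minimal, with induced metric $h$, area $A$ and unit normal $N$ pointing into $M$. We assume that $\Sigma$ is \emph{outermost}: there is no compact region bounded by $\Sigma$ and a closed minimal hypersurface (connected or not) contained in $M\setminus\Sigma$. We also assume that $\Sigma$ is \emph{strictly stable}: the operator
\[
 J=-\Delta_h+V,\qquad V=-|\mathrm{II}|^2-\Ric(N,N),
\]
has positive first eigenvalue. Let $g$ be the positive solution of $Jg=g^{-1}$ (Lemma~\ref{lem:g}), and put
\[
 \Sigma_t=\{\exp_x(tg(x)N(x)):x\in\Sigma\},\qquad
 \kappa_+=\frac1{3A}\sqrt{\frac2\pi}\,\frac{d^3}{dt^3}\Big|_{t=0}|\Sigma_t| .
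\]
Near $\Sigma$ we use the orthogonal coordinates $(t,x)$ with leaves $\Sigma_t$. Mean and variance with respect to $d\nu=dA/A$ are written $\E$ and $\Var_\nu$.

Let $p=1+\eps$. The capacity $C_M=C_M(p)$ is the infimum of $\int_M|\nabla f|^p\dd V$ over compactly supported Lipschitz functions with $f=1$ on $\Sigma$. The potential $u=u_p$ is the $p$-harmonic function with $u=1$ on $\Sigma$ and $u\to0$ at infinity. Its energy is $C_M$, so
\[
 d\mu=C_M^{-1}|\nabla u|^p\dd V
\]
is a probability measure. Finally, set
\[
 \gamma_+(y)=\sqrt{\tfrac2\pi}\,e^{-y^2/2},\qquad
 P_+(y)=\int_y^\infty\gamma_+,\qquad
 m=\nu\otimes\gamma_+(y)\dd y\quad\text{on }\Sigma\times[0,\infty).
\]

\begin{maintheorem}[Capacity and boundary layer; Park]\label{thm:A}
As $\eps\downarrow0$:
\begin{enumerate}
\item[\textup{(i)}] \textup{(Capacity.)}
\[
 \log\frac{C_M(1+\eps)}A=\frac\eps2|\log\eps|
 -\eps\Bigl(\frac12\log\frac\pi2+\E\log g\Bigr)+\kappa_+\eps^{3/2}+O(\eps^2).
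\]
\item[\textup{(ii)}] \textup{(Layer.)} Let $R_\eps(t,x)=(x,t/\sqrt\eps)$. For each sufficiently small fixed $d>0$,
\begin{gather}
 \bigl\|(R_\eps)_\#(\mu\llcorner\{t<d\})-m\bigr\|_{\mathrm{TV}}\le C\sqrt\eps,\label{eq:TV}\\
 \sup_{x\in\Sigma}\ \sup_{0\le y\le d/\sqrt\eps}|u(\sqrt\eps\,y,x)-P_+(y)|\le C\sqrt\eps,\label{eq:profile}\\
 \sup_\Sigma\Bigl|\sqrt\eps\,g\,|\nabla u|-\sqrt{\tfrac2\pi}\Bigr|\le C\sqrt\eps .\label{eq:normal}
\end{gather}
\item[\textup{(iii)}] \textup{(Variance.)}
\[
 \Var_\mu\bigl(\log|\nabla u|\bigr)=\tfrac12+\Var_\nu(\log g)+O(\sqrt\eps).
\]
\end{enumerate}
\end{maintheorem}

\begin{remark}
The error in (iii) obtained in \cite{Park} is $O(\sqrt\eps\,|\log\eps|^2)$. Apart from this improvement, the statement is his.
\end{remark}

Park's second theorem is a consequence of (i). Suppose that $n=3$ and that $\mathcal R=\frac12(R_{\mathfrak g}+|\mathrm{II}|^2)$ is nonnegative on $\Sigma$. Let $K$ be the Gauss curvature of $h$, and let $G>0$ solve $(-\Delta_h+K)G=G^{-1}$. Put $r_A=\sqrt{A/(4\pi)}$ and $d(h)=\E\log(G/r_A)$. Denote by $C_{\mathrm{Sch}}(p;A)$ the capacity of the Schwarzschild horizon of area $A$.

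\begin{maintheorem}[Schwarzschild deficit; Park]\label{thm:B}
In this situation
\[
 \Delta_M:=\lim_{\eps\downarrow0}\frac1\eps\log\frac{C_{\mathrm{Sch}}(1+\eps;A)}{C_M(1+\eps)}
 =\E\log\frac g{r_A}\ \ge\ d(h)\ \ge\ 0 .
\]
The first inequality is an equality if and only if $\mathcal R\equiv0$, and the second if and only if $h$ is round. Furthermore,
\[
 \Bigl\|\frac{g^{-2}}{\E g^{-2}}-1\Bigr\|_{L^1(\nu)}\le2\sqrt{\Delta_M},\qquad
 \E|\nabla\log g|^2+\E\mathcal R\le\frac{8\pi}A\Delta_M .
\]
\end{maintheorem}

\subsection*{The method}
Let $F$ be the ratio of $|\nabla u|$ to its expected Gaussian size. In the collar the energy density with respect to $m$ is an explicit multiple of $e^{\eps\psi}F^p$, where $\psi$ has size $\sqrt\eps$. The proof rests on the inequality
\begin{equation}\label{eq:key}
 e^{\eps\psi}F^{p}\ \ge\ pF-\eps e^{-\psi}+\eps\bigl(\sqrt F-e^{-\psi/2}\bigr)^2 .
\end{equation}
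Since $u$ falls from $1$ to almost $0$ along each curve $x=\text{const}$, the Gaussian mean of $F$ on that curve is essentially at least $1$. So the first two terms on the right integrate to a lower bound for $C_M$, and the competitor $P_+$ attains it up to $O(\eps^2)$. This gives (i). It also forces $\int(\sqrt F-1)^2\dd m=O(\eps)$, which gives \eqref{eq:TV} and (iii). That $u$ is indeed almost $0$ outside the collar follows from a Harnack inequality and the coarea formula.

The collar adapted to $g$ and the use of one-variable barriers for \eqref{eq:profile} and \eqref{eq:normal} are taken from \cite{Park}, as is the deduction of Theorem~\ref{thm:B}. All of these are proved again below. An error-function competitor, combined with a lower bound along lines, is the standard way to estimate capacities in metastability theory \cite{BEGK,BG}. Inequality \eqref{eq:key} is Young's inequality with a remainder of the kind used by Aldaz \cite{Aldaz}, and its proof is the usual comparison of relative entropy with Hellinger distance. Passing from $p$-energy to perimeter by H\"older's inequality and the coarea formula is familiar from \cite{AFM,FM}.

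\subsection*{Organization}
Section~\ref{sec:prelim} constructs the collar and states the general results we quote. Section~\ref{sec:local} contains the energy estimate and the barriers. Section~\ref{sec:global} shows that $u$ is exponentially small outside the collar and proves Theorem~\ref{thm:A}. Section~\ref{sec:sch} proves Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:prelim}

From now on $\eps>0$ is small. Positive constants $C,c$ may depend on $(M,\mathfrak g)$ and $d$, but never on $\eps$.

\subsection{Collar coordinates}

\begin{lemma}\label{lem:g}
Let $J=-\Delta_h+V$ be any operator on $\Sigma$ with smooth $V$ and positive first eigenvalue. Then $Jg=g^{-1}$ has exactly one smooth positive solution. Every smooth $v>0$ with $Jv\le v^{-1}$ satisfies $v\le g$.
\end{lemma}

\begin{proof}
Small and large multiples of a positive first eigenfunction are ordered sub- and supersolutions, so a solution $g$ exists. Let $s=\max(v/g)$. At a point where the nonnegative function $sg-v$ vanishes,
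$0\ge J(sg-v)\ge(s-s^{-1})/g$. Hence $s\le1$. Uniqueness follows.
\end{proof}

Near $\Sigma$ let $t$ be the distance to $\Sigma$ divided by the value of $g$ at the nearest point. Its level sets are the $\Sigma_t$. Extending $x\in\Sigma$ to be constant along the gradient lines of $t$ gives
\[
 \mathfrak g=\ell^2dt^2+h_t,\qquad dV=\ell e^w\dd t\dd A,
\]
where $\ell=|\nabla t|^{-1}$ and $e^w\dd A$ is the area element of $\Sigma_t$. Since $\partial_t=gN$ on $\Sigma$, the point of $\Sigma$ nearest to $(t,x)$ lies within $O(t^2)$ of $x$. Differentiating the definition of $t$ therefore gives $|\nabla t|^2=g(x)^{-2}+O(t^2)$.

Next, $\partial_tw=\ell H$, where $H$ is the mean curvature of the leaves. At $t=0$ we have $H=0$ and $\partial_tH=Jg$, so $\partial_t^2w=gJg=1$. Thus the smooth functions $\ell$ and $w$ satisfy
\begin{equation}\label{eq:collar}
 \ell=g(x)+O(t^2),\qquad w=\tfrac12t^2+b(x)t^3+O(t^4)
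\end{equation}
for some $b\in C^\infty(\Sigma)$. From $|\Sigma_t|=\int_\Sigma e^w\dd A$ we get
\begin{equation}\label{eq:kappa}
 \kappa_+=\E\kappa,\qquad\text{where }\ \kappa(x)=2\sqrt{\tfrac2\pi}\,b(x)=b(x)\int_0^\infty y^3\gamma_+\dd y .
\end{equation}

\subsection{\texorpdfstring{$p$}{p}-harmonic functions}
We use the comparison principle and the basic properties of the potential: it exists, has energy $C_M$, is $C^1$ up to $\Sigma$, and satisfies $0<u<1$ off $\Sigma$ \cite{FM,HKM,Lieberman}. We also need the well-known identity
\begin{equation}\label{eq:slice}
 \int_{\{\alpha<u<\beta\}}|\nabla u|^p\dd V=(\beta-\alpha)\,C_M\qquad(0<\alpha<\beta\le1).
\end{equation}
To see it, test the equation with the difference of two functions of the form $\min\{(u-\alpha)_+/(\beta-\alpha),1\}$. This shows that the left side divided by $\beta-\alpha$ does not depend on $\alpha,\beta$. Then take $\beta=1$ and $\alpha\downarrow0$.

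The only estimate we quote is the interior gradient bound of Kotschwar--Ni \cite[Theorem~1.1]{KN}. \emph{Let $1<p\le2$ and $0<\rho\le1$, and let $v>0$ be $p$-harmonic on a geodesic ball $B(z,\rho)$. Then}
\begin{equation}\label{eq:KN}
 |\nabla\log v|\le\frac{L}{(p-1)\rho}\qquad\text{on }B(z,\rho/2),
\end{equation}
\emph{where $L$ depends only on $n$ and a lower bound for the sectional curvature on the ball.} As $M$ has bounded curvature, one $L$ serves for all balls in $M\setminus\Sigma$.

\subsection{Outermost boundaries}
Fill in $\Sigma$ with a compact region $\Omega$ and extend the metric smoothly. (One may take a copy of a large compact part of $M$, capped by a ball.) Write $M_R=M\setminus\{r>R\}$. The next lemma expresses the standard fact that $\Sigma$ is strictly outward minimizing.

\begin{lemma}\label{lem:gap}
Let $R$ be so large that $\{r=R\}$ has positive mean curvature, and let $v_0>0$. There is $A'>A$ such that every set $E$ with $\Omega\subset E\subset\Omega\cup M_R$ and $|E\setminus\Omega|\ge v_0$ has perimeter at least $A'$.
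\end{lemma}

\begin{proof}
By compactness and lower semicontinuity of perimeter, it suffices to show that $\Omega$ is, up to null sets, the only minimizer among sets $E$ with $\Omega\subset E\subset\Omega\cup M_R$. We use the following local regularity theorem \cite[Theorem~1.3(iii)]{HI}: for $n\le7$, a perimeter minimizer with a $C^2$ obstacle has $C^{1,1}$ boundary, which is smooth and minimal away from the obstacle. Apply it to a minimizer $E$ near $\Sigma$, and to its complement near $\{r=R\}$.

At almost every contact point, $\partial E$ has the mean curvature $H$ of the obstacle. On $\Sigma$ this is zero. On $\{r=R\}$ it is positive, whereas inward variations give $H\le0$ almost everywhere there, so this part of the contact set is null. Hence $H=0$ almost everywhere, and $\partial E$ is a smooth closed minimal hypersurface. It meets $\Sigma$, because $\Sigma$ is outermost. It then contains $\Sigma$, by the strong maximum principle. Since $|\partial E|\le A$, we conclude that $\partial E=\Sigma$ and $E=\Omega$.
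\end{proof}

\section{Local analysis}\label{sec:local}

Fix a small $d\le1$ and put
\[
 U=\{0\le t<d\},\qquad a=\max_{\Sigma_d}u,\qquad y=t/\sqrt\eps,\qquad D=d/\sqrt\eps .
\]
We identify $U$ with $\Sigma\times[0,D)$ by means of $R_\eps$. The deviation of the collar from the Gaussian model is measured by
\[
 \psi=\frac{w-t^2/2}{\eps}-\log\frac\ell g,
\]
which is defined so that
\begin{equation}\label{eq:weight}
 \ell^{-\eps}e^w\gamma_+(y)^\eps=(2/\pi)^{\eps/2}g^{-\eps}e^{\eps\psi}.
\end{equation}
By \eqref{eq:collar}, $\psi$ vanishes at $y=0$ and
\begin{equation}\label{eq:psi}
 \psi=\sqrt\eps\,b\,y^3+O\bigl(\eps(1+y^4)\bigr),\qquad
 |\partial_y\psi|\le K_0\sqrt\eps\,(1+y^2),
\end{equation}
with $K_0$ independent of $d$ and $\eps$. We require $K_0d\le\frac18$ and set
\[
 \omega(y)=K_0\sqrt\eps\,(y+y^3),\qquad q=\omega e^\omega .
\]
Then on $U$
\begin{equation}\label{eq:omega}
 |\partial_y\psi|\le\omega',\qquad |\psi|\le\omega\le\frac{1+y^2}8,
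 \qquad\text{and hence}\qquad\int_0^Dq^2\gamma_+\dd y\le C\eps .
\end{equation}
For $|s|\le1$, Taylor's formula gives $|e^{s\psi}-1|\le|s|q$ and $|e^{s\psi}-1-s\psi|\le s^2q^2$. Gaussian moments over $\{y>D\}$ are $O(e^{-c/\eps})$. So \eqref{eq:kappa}, \eqref{eq:psi} and \eqref{eq:omega} give, uniformly in $x$,
\begin{equation}\label{eq:moment}
 \int_0^De^{s\psi}\gamma_+\dd y=1+s\sqrt\eps\,\kappa(x)+O(|s|\eps)\qquad\text{for }s=\eps\text{ and }s=-1 .
\end{equation}

\subsection{The energy estimate}
For a Lipschitz function $f$ on $U$ let $F_f=\sqrt\eps\,\ell\,|\nabla f|/\gamma_+(y)$, and write $F=F_u$. By \eqref{eq:weight},
\begin{equation}\label{eq:energy}
 |\nabla f|^p\dd V=\Lambda\,g^{-\eps}e^{\eps\psi}F_f^{\,p}\dd m,\qquad
 \Lambda=A\Bigl(\frac2{\pi\eps}\Bigr)^{\eps/2}.
\end{equation}
Since $F\gamma_+\ge|\partial_yu|$, for every $x\in\Sigma$ we have
\begin{equation}\label{eq:fiber}
 \int_0^DF\gamma_+\dd y\ge1-a .
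\end{equation}

\begin{proposition}[Energy estimate]\label{prop:energy}
Let $I_\eps=\E\bigl[g^{-\eps}(1+\eps^{3/2}\kappa)\bigr]$. Then
\[
 I_\eps-C(\eps^2+a)+c\,\eps\int_U\bigl(\sqrt F-e^{-\psi/2}\bigr)^2\dd m
 \ \le\ \frac{C_M}\Lambda\ \le\ I_\eps+C\eps^2 .
\]
\end{proposition}

\begin{proof}
For the upper bound take $f=(P_+(y)-P_+(D))/(1-P_+(D))$ on $U$ and $f=0$ elsewhere. Then $F_f=1+O(e^{-c/\eps})$. Apply \eqref{eq:energy}, and \eqref{eq:moment} with $s=\eps$.

For the lower bound, note that for $X>0$
\[
 X^\eps\ge1+\eps\log X\ge1+2\eps\bigl(1-X^{-1/2}\bigr).
\]
Putting $X=Fe^\psi$ and multiplying by $F$ gives \eqref{eq:key}, which also holds where $F=0$. Integrate \eqref{eq:key} against $\gamma_+\dd y$ with $x$ fixed. By \eqref{eq:fiber}, and \eqref{eq:moment} with $s=-1$, the first two terms on the right contribute at least
\[
 (1+\eps)(1-a)-\eps\bigl(1-\sqrt\eps\,\kappa+C\eps\bigr)\ge1+\eps^{3/2}\kappa-C(\eps^2+a).
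\]
Now multiply by $g^{-\eps}$, integrate over $\Sigma$, and use \eqref{eq:energy} with $C_M\ge\int_U|\nabla u|^p\dd V$.
\end{proof}

\subsection{Barriers}
Define
\[
 f_\pm(y)=\frac1{Z_\pm}\int_y^De^{\pm\omega}\gamma_+,\qquad Z_\pm=\int_0^De^{\pm\omega}\gamma_+ .
\]

\begin{lemma}\label{lem:barriers}
On $\overline U$ we have $f_-\le u\le a+(1-a)f_+$. Moreover,
\begin{equation}\label{eq:barriers}
 |f_\pm-P_+|+\Bigl|f_\pm'(0)+\sqrt{\tfrac2\pi}\Bigr|\le C\sqrt\eps,\qquad
 1-f_-(y)\le Cy,\qquad f_+(D/2)\le Ce^{-D^2/16}.
\end{equation}
\end{lemma}

\begin{proof}
A decreasing function $f$ of $t$ alone satisfies
\[
 \Delta_pf=-(\ell e^w)^{-1}\partial_t\bigl(\ell^{-\eps}e^w|\partial_tf|^\eps\bigr).
\]
For $f=f_\pm$, by \eqref{eq:weight}, the expression being differentiated is a positive constant times $g^{-\eps}e^{\eps(\psi\pm\omega)}$. As $|\partial_y\psi|\le\omega'$, it follows that $\Delta_pf_+\le0\le\Delta_pf_-$. The comparison principle gives the bounds on $u$.

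By \eqref{eq:omega}, $\int_0^D|e^{\pm\omega}-1|\gamma_+\le\int_0^Dq\gamma_+\le C\sqrt\eps$. Thus $Z_\pm=1+O(\sqrt\eps)$, and the first estimate in \eqref{eq:barriers} follows. The other two follow from $e^{\pm\omega}\gamma_+\le Ce^{-3y^2/8}$.
\end{proof}

\section{Globalization and proof of Theorem~\ref{thm:A}}\label{sec:global}

On the end, $\Delta_p(r^{-1/\eps})$ is a positive multiple of
\[
 -\diver\bigl(r^{-p}|\nabla r|^{p-2}\nabla r\bigr)=-r^{-p-1}\bigl(n-1-p+O(r^{-\tau})\bigr).
\]
This is negative for $r\ge R$ and $\eps\le\frac12$, where $R$ is large and fixed. By comparison,
\begin{equation}\label{eq:end}
 u\le(R/r)^{1/\eps}\qquad(r\ge R).
\end{equation}

\subsection{Estimates away from the layer}

\begin{lemma}[Exponential decay]\label{lem:decay}
$a\le e^{-c/\eps}$.
\end{lemma}

\begin{proof}
We first show that $u$ stays close to $a$ on a ball of fixed size. Put $c_0=d^2/40$ and $\delta=e^{-c_0/\eps}$. By the maximum principle, $u\le a$ outside $U$. By Lemma~\ref{lem:barriers}, $u\le a+Ce^{-d^2/(16\eps)}<a+\delta^2$ on $\{d/2\le t\le d\}$. Hence
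\[
 v=a+\delta^2-u
\]
is positive and $p$-harmonic outside $\{t\le d/2\}$, and $v(z)=\delta^2$ at some $z\in\Sigma_d$. By \eqref{eq:KN}, $|\nabla\log v|\le C/\eps$ within a fixed distance of $z$. So there is $\rho>0$, independent of $\eps$, such that $v\le\delta^2e^{c_0/\eps}=\delta$ on $B(z,\rho)$. On this ball $u\ge a-\delta$.

If $a\le4\delta$ there is nothing more to prove. Otherwise, for $a/4<s<a/2$, the set $\{u>s\}$ contains $B(z,\rho)$. It lies in $M_{2R}$ by \eqref{eq:end}, because $s>\delta>2^{-1/\eps}$. By Lemma~\ref{lem:gap}, the perimeter of $\Omega\cup\{u>s\}$ is at least a constant $A'>A$ independent of $\eps$ and $s$. The coarea formula, H\"older's inequality and \eqref{eq:slice} give
\[
 \frac a4\,A'\le\int_{\{a/4<u<a/2\}}|\nabla u|\dd V\le\Bigl(\frac a4\,C_M\Bigr)^{1/p}|M_{2R}|^{\eps/p}.
\]
Thus $a^\eps\le(4|M_{2R}|)^\eps\,C_M/(A')^p$. The upper bound in Proposition~\ref{prop:energy} shows that $C_M\le A+o(1)$. Therefore $a^\eps\le A/A'+o(1)$, and $A/A'<1$.
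\end{proof}

For the variance we need two crude bounds on the gradient.

\begin{lemma}\label{lem:crude}
$\sup_M|\nabla u|\le C\eps^{-3/2}$ and $\int_M|\nabla u|^{1/2}\dd V\le C$.
\end{lemma}

\begin{proof}
Let $z\in M\setminus\Sigma$ and $\rho=\frac12\min\{1,\dist(z,\Sigma)\}$. Then $1-u(z)\le C\rho/\sqrt\eps$. In $U$ this follows from Lemma~\ref{lem:barriers}, and outside $U$ from $\rho\ge c$. Now \eqref{eq:KN} with $v=1-u$ gives the first bound.

For $r\ge2R$, \eqref{eq:KN} with $v=u$ and \eqref{eq:end} give $|\nabla u|\le C\eps^{-1}(R/r)^{1/\eps}\le(R/r)^{4n}$, whose square root is integrable. On $M_{2R}$ use $|\nabla u|^{1/2}\le1+|\nabla u|^p$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
(i) By Proposition~\ref{prop:energy} and Lemma~\ref{lem:decay},
\begin{equation}\label{eq:capacity}
 C_M/\Lambda=I_\eps+O(\eps^2)=1-\eps\,\E\log g+\kappa_+\eps^{3/2}+O(\eps^2).
\end{equation}
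Take logarithms and use $\log(\Lambda/A)=\frac\eps2|\log\eps|-\frac\eps2\log\frac\pi2$.

\smallskip
(ii) Estimate \eqref{eq:profile} is immediate from Lemmas~\ref{lem:barriers} and~\ref{lem:decay}. Both barriers agree with $u$ on $\Sigma$, so there
\[
 (1-a)|f_+'(0)|\le-\partial_yu=\sqrt\eps\,g\,|\nabla u|\le|f_-'(0)| .
\]
This proves \eqref{eq:normal}.

The two sides of Proposition~\ref{prop:energy} also give $\int_U(\sqrt F-e^{-\psi/2})^2\dd m\le C\eps$. Since $|e^{-\psi/2}-1|\le q$, \eqref{eq:omega} yields
\begin{equation}\label{eq:hellinger}
 \int_U\bigl(\sqrt F-1\bigr)^2\dd m\le C\eps .
\end{equation}
Let $\cG=U\cap\{\frac14\le F\le4\}$, and let $\cG^c$ be its complement in $\Sigma\times[0,\infty)$. On $U\setminus\cG$ we have $1+F\le5(\sqrt F-1)^2$. So \eqref{eq:hellinger} and \eqref{eq:fiber} imply
\[
 m(\cG^c)\le C\eps,\qquad \int_\cG F\dd m\ge1-C\eps,\qquad \|F-1\|_{L^2(\cG,m)}\le C\sqrt\eps .
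\]
On $\cG$, by \eqref{eq:energy} and \eqref{eq:capacity}, the density $\vartheta=d\mu/dm$ is
\[
 \vartheta=\frac\Lambda{C_M}\,g^{-\eps}e^{\eps\psi}F^\eps\cdot F=F+O\bigl(\eps(1+q)\bigr).
\]
In particular $\mu(\cG)\ge1-C\eps$. Since $\mu$ is a probability measure, we have shown
\begin{equation}\label{eq:good}
 \mu(M\setminus\cG)+m(\cG^c)\le C\eps,\qquad \|\vartheta-1\|_{L^2(\cG,m)}\le C\sqrt\eps .
\end{equation}
The left side of \eqref{eq:TV} is at most $\int_\cG|\vartheta-1|\dd m+\mu(M\setminus\cG)+m(\cG^c)$, so \eqref{eq:TV} follows.

\smallskip
(iii) Put $\xi=\log(\sqrt\eps\,|\nabla u|)$ and $Y=\log\gamma_+(y)-\log g(x)$. Under $m$ the variables $x$ and $y$ are independent, and $y^2/2$ has variance $\frac12$. Hence $\Var_mY=\frac12+\Var_\nu(\log g)$, and it suffices to prove
\begin{equation}\label{eq:logmoments}
 \int_M\xi^k\dd\mu=\int Y^k\dd m+O(\sqrt\eps)\qquad(k=1,2).
\end{equation}

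On $\cG$ we have $\xi-Y=\log F-\log(\ell/g)$, so $|\xi-Y|\le C(|F-1|+\eps y^2)$ and $|\xi|+|Y|\le C(1+y^2)$. Therefore
\[
 |\xi^k\vartheta-Y^k|\le C(1+y^4)\bigl(|\vartheta-1|+|F-1|+\eps y^2\bigr)\qquad\text{on }\cG .
\]
By Cauchy--Schwarz and the bounds in (ii), the integral of this over $\cG$ against $m$ is $O(\sqrt\eps)$. Likewise $\int_{\cG^c}|Y|^k\dd m\le Cm(\cG^c)^{1/2}\le C\sqrt\eps$.

It remains to bound the integral of $|\xi|^k$ over $M\setminus\cG$. Where $|\nabla u|\ge\eps^4$, Lemma~\ref{lem:crude} gives $|\xi|\le C|\log\eps|$. Where $0<|\nabla u|<\eps^4$, we have $|\xi|\le2\bigl|\log|\nabla u|\bigr|$, and so
$|\nabla u|^p|\xi|^k\le C|\nabla u|^{3/4}\le C\eps|\nabla u|^{1/2}$. By \eqref{eq:good} and Lemma~\ref{lem:crude},
\[
 \int_{M\setminus\cG}|\xi|^k\dd\mu\le C|\log\eps|^2\mu(M\setminus\cG)+C\eps\int_M|\nabla u|^{1/2}\dd V\le C\eps|\log\eps|^2 .
\]
This proves \eqref{eq:logmoments} and completes the proof of Theorem~\ref{thm:A}.\qed

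\section{Schwarzschild comparison and proof of Theorem~\ref{thm:B}}\label{sec:sch}

We follow \cite[Section~5]{Park}. The Gauss equation gives $J=-\Delta_h+K-\mathcal R$. Thus $-\Delta_h+K$ has positive first eigenvalue, and $G$ exists by Lemma~\ref{lem:g}. Testing this operator with constants shows $\int_\Sigma K\dd A>0$. So $\Sigma$ is a sphere and $\E K=r_A^{-2}$.

Theorem~\ref{thm:A} applies to the Schwarzschild exterior, where $J=-\Delta_h+r_A^{-2}$ and $g\equiv r_A$. Subtracting the two expansions gives $\Delta_M=\E\log(g/r_A)$.

Let $Q=\E|\nabla\log g|^2+\E\mathcal R$ and $\varrho=g^{-2}/\E g^{-2}$. Dividing $Jg=g^{-1}$ by $g$ and averaging gives $\E g^{-2}=r_A^{-2}-Q$. With Pinsker's inequality,
\begin{equation}\label{eq:entropy}
 2\,\E\log\frac g{r_A}=-\E\log\varrho-\log(1-r_A^2Q)\ \ge\ \frac12\|\varrho-1\|_{L^1(\nu)}^2+r_A^2Q .
\end{equation}
Both stability estimates follow.

The computation \eqref{eq:entropy} also applies with $(G,0)$ in place of $(g,\mathcal R)$. It shows that $d(h)\ge0$, and that $d(h)=0$ forces $G$, and hence $K=G^{-2}$, to be constant. Conversely, $G\equiv r_A$ if $h$ is round.

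Finally, $JG=G^{-1}-\mathcal RG\le G^{-1}$, so $G\le g$ by Lemma~\ref{lem:g}. Hence $\Delta_M\ge d(h)$. Equality holds precisely when $G=g$, that is, when $\mathcal R\equiv0$.\qed

\end{document}
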